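\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={16cm,22cm},centering]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\bs}{b_{\mathrm s}}
\newcommand{\bn}{b_{\mathrm n}}
\newcommand{\Bs}{B_{\mathrm s}}
\newcommand{\Bn}{B_{\mathrm n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
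\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\begin{center}
\LARGE\bfseries
Global regularity of quadratic and twisted\\ differential operators in any dimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give explicit necessary and sufficient conditions for the global regularity of a differential operator in $\R^n$ whose Weyl symbol is a complex polynomial of degree two with non-dense range. No ellipticity is assumed. The class contains all real and all accretive symbols, and thus magnetic Laplacians with constant field, Kolmogorov and Ornstein--Uhlenbeck operators, and quadratic Fokker--Planck operators. The conditions involve the dynamics on the singular space and a Diophantine inequality. Symbols with dense range are treated when the principal part lies outside a proper algebraic set. For the same symbols we characterize the globally regular twisted differential operators of second order in any dimension, a problem solved in the plane by Buzano and Oliaro.
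\end{abstract}

\section{Introduction}

A differential operator $P$ with polynomial coefficients is called \emph{globally regular} when
\[
u\in\cS'(\R^n),\quad Pu\in\cS(\R^n)\quad\Longrightarrow\quad u\in\cS(\R^n).
\]
Hypo-ellipticity in the sense of Shubin \cite{Shubin} is sufficient for this. The twisted Laplacian shows that it is not necessary \cite{Wong}. Conditions that are both necessary and sufficient are known mainly for $n=1$, where Nicola and Rodino \cite{NR} found them under a separation hypothesis on the roots of the Weyl symbol. Buzano and Oliaro \cite{BO} removed this hypothesis for symbols of degree two. They went on to characterize the globally regular twisted operators of second order in $\R^2$, each of which is conjugate to $\tilde A\otimes I$ for an ordinary differential operator $\tilde A$, its source. They left open the extension to higher dimension.

In higher dimension the source is a partial differential operator. Its kernel may be infinite-dimensional and its range need not be closed, so the method of \cite{BO} is not available. We study operators $P=p^w$ in $\R^n$ with a complex Weyl symbol of degree at most two, and we describe
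\[
\cE(P)=\{z\in\C: P-z\text{ is not globally regular}\}.
\]
If $p(\R^{2n})$ is not dense in $\C$, then, up to constants, either $\Re p$ is bounded below or $p$ is a complex translate of a Lorentzian form. Theorems \ref{thm:acc} and \ref{thm:wave} determine $\cE(P)$ completely in these two cases. Theorem \ref{thm:gen} deals with generic symbols of dense range. These results also decide which of the regular operators are one-to-one, and this settles the problem for the corresponding twisted operators (Corollary \ref{cor:tw}).

Three consequences of Theorem \ref{thm:acc} show what changes when $n\ge2$. For the Kolmogorov operator we obtain
\[
P_1=D_x^2+x\partial_y,\qquad \cE(P_1)=\{0\}\cup\{\Re z>0\}.
\]
For non-real $z$, both $P_1-z$ and its transpose are one-to-one on $\cS'$. In one variable this would imply global regularity \cite{BO}, but here it does not. Next let $\varphi_1,\varphi_2$ be the polar angles in $\R^2\times\R^2$, and
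\[
P_2=-\Delta+\partial_{\varphi_1}+\theta\,\partial_{\varphi_2},\qquad\theta>0.
\]
For $\Re z>0$, the operator $P_2-z$ is globally regular exactly when $|\Im z-\beta_1-\theta\beta_2|\ge(2+|\beta|)^{-N}$ for some $N$ and all $\beta\in\Z^2$. On the line $\Re z=0$ small divisors play no role, and the condition is just $\Im z\notin\Z+\theta\Z$. Finally, $\cE(D_x^2+x\partial_x)=\C$, whereas $\cE(D_x^2+x\partial_x+D_y^2+\ii y)=\emptyset$.

The closest earlier results concern quadratic forms with non-negative real part. Hitrik and Pravda-Starov \cite{HP} introduced the singular space $S$ and extended Sj\"ostrand's spectral theory \cite{Sj} to forms which are elliptic on $S$. Pravda-Starov \cite{PS} proved global subelliptic estimates when $S=0$. Here $S$ is arbitrary and linear terms are allowed. Small divisors entered global regularity with \cite{GW}; see \cite{GT} for operators of twisted Laplacian type. Together with the Jordan decomposition of the Hamilton map, they were used by M\"uller and Ricci \cite{MR} and by M\"uller \cite{Mu} for the different problem of local solvability on the Heisenberg group. We borrow that idea. We also use the positivity of spectral subspaces, which goes back to \cite{Sj,Ho95}, and the smoothing of the semigroup transversally to $S$, known for quadratic forms from \cite{HP,AB}. Both are proved below in the form we need. The regularity assertions in Theorem \ref{thm:gen} are global versions of H\"ormander's bracket condition \cite{Ho66}; what we add there is injectivity.

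We do not settle every symbol of degree two. For $n\ge2$ there remain those of dense range whose principal part $q$ is such that the minimum of $\{\Re q,\Im q\}$ over the unit zeros of $q$ is exactly $0$. These principal parts lie in a proper algebraic set.

Section \ref{sec:2} collects general facts, and Section \ref{sec:3} reduces twisted operators to their sources. The main results are stated and proved in Section \ref{sec:4}, except for the analysis of a model operator, which occupies Section \ref{sec:5}.

\smallskip
We write $\Z_+=\{0,1,\dots\}$, $D=-\ii\partial$, $X=(x,\xi)$ and $H_fg=\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. The symplectic orthogonal of $S$ is $S^\sigma$, and $P^*=\bar p^w$ is the formal adjoint. The $L^2$ norm is $\|u\|$, and
\[
\|u\|_k=\sum_{|\alpha+\beta|\le k}\|x^\alpha D^\beta u\|,\qquad \Lambda=(|x|^2+|D|^2)^{1/2}.
\]
A real affine symplectic change of coordinates amounts to conjugation by a unitary automorphism of $\cS$ and $\cS'$ \cite[Theorem 18.5.9]{Ho3}, and we make such changes freely. We denote by $\cL$ the space of complex affine functions on $\R^{2n}$, and identify them with their Weyl quantizations. If $\deg p\le2$, then $[P,g^w]=-\ii\{p,g\}^w$. In particular
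\[
[P,\ell]=T\ell,\qquad\text{where } T\ell=-\ii\{p,\ell\},\quad \ell\in\cL.
\]
We also use the Hermitian form $h(\ell)=-\ii\{\ell,\bar\ell\}=-2\{\Re\ell,\Im\ell\}$ on $\cL$.

\section{Globally regular operators}\label{sec:2}

The set $\cE(P)$ consists of the eigenvalues of $P$ on $\cQ=\cS'/\cS$. We call $P$ \emph{invertible} if it is an automorphism of both $\cS$ and $\cS'$. Such an operator is globally regular. Unless another space is named, \emph{one-to-one} refers to $\cS'$.

\begin{proposition}\label{pro:fa}
Let $P$ be a differential operator with polynomial coefficients.
\begin{enumerate}
\item If $P$ is globally regular, then $P(\cS)$ is closed in $\cS$, and for every $k$ there are $k'$ and $C$ such that
\begin{equation}\label{eq:apriori}
\|u\|_k\le C(\|Pu\|_{k'}+\|u\|),\qquad u\in\cS.
\end{equation}
If $P$ is also one-to-one, the last term can be omitted.
\item If $P$ and $P^*$ both map $\cS$ onto $\cS$, then $P$ is invertible.
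\end{enumerate}
\end{proposition}
\begin{proof}
(A) The Fr\'echet space $\{u\in L^2:Pu\in\cS\}$ equals $\cS$, so the Open Mapping Theorem gives \eqref{eq:apriori}. If $\|u_j\|=1$ and $Pu_j\to0$ in $\cS$, then $(u_j)$ is bounded in $\cS$, and a subsequence converges to a unit vector of $\ker P$. Hence $\|u\|\le C\|Pu\|_{k'}$ for some $k'$ and all $u\in\cS$ orthogonal to $\ker P$. This gives the other assertions.

(B) By duality both operators are one-to-one. So they are automorphisms of $\cS$, and by duality again of $\cS'$.
\end{proof}

Let $\psi_\gamma$, $\gamma\in\Z_+^n$, be the Hermite functions. Expansion in this basis identifies $\cS$ and $\cS'$ with the rapidly decreasing and the polynomially bounded sequences.

\begin{lemma}\label{lem:hermite}
Let $\cX$ be one of $\cS$, $\cS'$, $\cQ$.
\begin{enumerate}
\item If $h(\ell)>0$, then in suitable coordinates $\ell$ is a multiple of $x_1+\partial_1$. It maps $\cX$ onto $\cX$, and its kernel consists of the elements $\e^{-x_1^2/2}\otimes v$. If $h(\ell)<0$, then $\ell$ is one-to-one on $\cX$.
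\item Assume $P\psi_\gamma=c_\gamma\psi_\gamma$. If $|c_\gamma|\ge(2+|\gamma|)^{-N}$ for some $N$ and all but finitely many $\gamma$, then $P$ is bijective on $\cQ$. Otherwise $P$ is neither globally regular nor bijective on $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
(A) Up to a factor, $\Re\ell$ and $\Im\ell$ are a canonical pair. The operators $x_1\pm\partial_1$ are weighted shifts in the Hermite basis, and the assertions follow.

(B) The first assertion is clear. In the other case there are distinct $\gamma_j$ with $|c_{\gamma_j}|\le(2+|\gamma_j|)^{-j}$. Then $u=\sum\psi_{\gamma_j}\notin\cS$ and $Pu\in\cS$. If no $c_\gamma$ vanishes, $u$ is the only preimage of $Pu$.
\end{proof}

The next lemma is standard; compare \cite{Ho95} for quadratic forms.

\begin{lemma}\label{lem:semi}
If $\deg p\le2$, then $\cS$ is a core for the maximal realization of $P$ in $L^2$. If moreover $\Re p\ge0$, then $-P$ generates a contraction semigroup on $L^2$, which is also strongly continuous on $\cS$, and
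\begin{equation}\label{eq:comm}
\ell\,\e^{-tP}u=\e^{-tP}(\e^{tT}\ell)\,u,\qquad \ell\in\cL,\ u\in\cS,\ t\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(\R^{2n})$ equal to $1$ near $0$, and set $\chi_\epsilon(X)=\chi(\epsilon X)$. The symbols $\chi_\epsilon$ and $\{p,\chi_\epsilon\}$ are bounded in Shubin's class of order $0$, and tend locally to $1$ and $0$. Hence $\chi_\epsilon^w\to I$ and $[P,\chi^w_\epsilon]\to0$ strongly on $L^2$, which proves the first assertion.

If $\Re p\ge0$, it is a sum of squares of real affine functions. So the closure of $P$ and its adjoint are accretive, and the Lumer--Phillips theorem applies. Since $\Lambda^kP\Lambda^{-k}-P$ is bounded, the semigroup is strongly continuous on the domain of each $\Lambda^k$. Finally, $\e^{-sP}(\e^{sT}\ell)\e^{-(t-s)P}u$ has derivative zero with respect to $s$.
\end{proof}

\section{Twisted differential operators}\label{sec:3}

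\begin{definition}
Let $n'>n$, and let $Y_1,\dots,Y_n,Z_1,\dots,Z_n$ be real linear combinations of the operators $x_j,D_j$ in $\R^{n'}$ such that $[Y_j,Y_k]=[Z_j,Z_k]=0$ and $[Z_j,Y_k]=-\ii\delta_{jk}$. A finite sum $A=\sum a_{\alpha\beta}Y^\alpha Z^\beta$ with complex coefficients is a \emph{twisted differential operator}. Its \emph{source} is the operator $\tilde A=\sum a_{\alpha\beta}x^\alpha D^\beta$ in $\R^n$.
\end{definition}

The operators of \cite{BO} have $n=1$ and $n'=2$. The following result is proved in \cite{BO} for those of order two; see also \cite{BO12,DGP}.

\begin{proposition}\label{pro:tw}
A twisted differential operator is globally regular if and only if its source is globally regular and one-to-one.
\end{proposition}
\begin{proof}
Completing the symbols of $Y_j,Z_j$ to symplectic coordinates, we may assume $A=\tilde A\otimes I$. Necessity follows by applying $A$ to $u\otimes\psi_0$ and to $u\otimes\delta$. Conversely, let $Au=f\in\cS$, and expand $u=\sum u_\gamma\otimes\psi_\gamma$ and $f=\sum f_\gamma\otimes\psi_\gamma$. Then $\tilde Au_\gamma=f_\gamma$, so $u_\gamma\in\cS$. By Proposition \ref{pro:fa}, $\|u_\gamma\|_k\le C\|f_\gamma\|_{k'}$, which decreases rapidly in $\gamma$. Thus $u\in\cS$.
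\end{proof}

\section{Global regularity of operators with symbol of degree two}\label{sec:4}

\subsection{Statement of the results}

From now on $P=p^w$, where $p=a+\ii b$ with $a,b$ real of degree at most two. We denote by $q$ the part of $p$ homogeneous of degree two.

\begin{definition}
The symbol $p$ is \emph{accretive} if $a$ is bounded below. It is of \emph{wave type} if
\begin{equation}\label{eq:wave}
p=L_1^2+\dots+L_k^2-(L_0-\ii c)^2,
\end{equation}
where $c>0$ and $L_0,\dots,L_k$ are real affine functions with independent differentials.
\end{definition}

\begin{lemma}\label{lem:range}
If $p(\R^{2n})$ is not dense in $\C$, then $\mu p+\mu'$ is accretive or of wave type for some $\mu,\mu'\in\C$ with $\mu\ne0$.
\end{lemma}
\begin{proof}
We may assume that $|p|\ge1$ and that the range lies in no half-plane. Pass to the quotient by the space of directions along which $p$ is constant. At least two variables remain, since the image of a line lies in a half-plane. Now two real quadratic forms in at least three variables have either a common non-trivial zero or a definite linear combination \cite{Ca}. Hence the form $t^2p(X/t)$ has a non-trivial real zero, necessarily of the kind $(Y,0)$. Thus $p(X+tY)=p(X)+t\ell(X)$ with $0\ne\ell\in\cL$. These lines miss the open unit disc, so $|\Im(p\bar\ell)|\ge|\ell|$.

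If $\ell$ were a multiple of a real function, a rotation of $p$ would give $|b|\ge1$, and the range would lie in a half-plane. So it is not, the set $\{\ell\ne0\}$ is connected, and $\pm\Im(p\bar\ell)\ge|\ell|$ with a fixed sign. A non-negative polynomial vanishes to second order at its zeros, so $\ell$ has no real zero. After rotating $p$ and rescaling $Y$, we have $\ell=\ell'+\ii$ with $\ell'$ real and non-constant. Then $b\ell'-a$ has constant sign, hence no cubic term. So $b$ is affine, and it is not constant.

On the slab $|b|<1$ the function $a$ does not vanish, and we may assume that it is positive. Completing squares gives $a=\sum_1^kL_j^2+g(b)$, with $\mathrm db,\mathrm dL_1,\dots,\mathrm dL_k$ independent and $\deg g\le2$. As $a-g'(0)b$ is not bounded below, we have $g(b)=-\kappa^2(b-b_0)^2+\text{const}$ with $\kappa>0$. Take $L_0=\kappa(b-b_0)$ and $c=1/(2\kappa)$.
\end{proof}

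Let $p$ be accretive, and let $F$ be the linear part of the affine vector field $H_b$. The \emph{singular space} $S$ is the largest $F$-invariant subspace of $\R^{2n}$ on which $\Re q$ vanishes.

\begin{definition}
An accretive symbol is of \emph{Airy type} if there is $Y\in S\cap S^\sigma$ such that $p(X+tY)=p(X)+\ii t$ identically. If it is not of Airy type, it is \emph{unstable} when $F|_S$ has an eigenvalue outside $\ii\R$, and \emph{neutral} otherwise. A neutral symbol is of \emph{Hermite type} if $S\cap S^\sigma=0$ and $F|_S$ is invertible and semisimple. This includes the case $S=0$.
\end{definition}

Write $\cL=\cL_-\oplus\cL_0\oplus\cL_+$ for the spectral decomposition of $T$ according to the sign of the real part of the eigenvalues. To a neutral symbol we attach the following data, all computed by linear algebra. Their existence is proved in Lemma \ref{lem:red} and Subsection \ref{sec:normal}.
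\begin{itemize}
\item $\lambda=(\lambda_1,\dots,\lambda_{n_1})$ lists the eigenvalues of $T$ on $\cL_+$, with multiplicity. The common real zeros of $\cL_-$ form an affine symplectic subspace $V_0$. We set $p_0=a_0+\ii b_0=p|_{V_0}$.
\item $b_0=\bs+\bn$, where $H_{\bs}$ and $H_{\bn}$ are the semisimple and nilpotent parts of $H_{b_0}$ acting on the affine functions on $V_0$, and $\bs$ vanishes at its critical points. We denote by $\hat a$ the time average of $a_0$ along the flow of $H_{\bs}$.
\item $\pm\ii\theta_1,\dots,\pm\ii\theta_{n_2}$ are the non-zero eigenvalues of $F$ on $S\cap S^\sigma$, with multiplicity. The quadratic part of $\bs$ induces on $S/(S\cap S^\sigma)$ a form which, in suitable symplectic coordinates, is $\frac12\sum_1^{n_3}\omega_j(x_j^2+\xi_j^2)$ with $\omega_j\in\R\setminus\{0\}$.
\item Among the points $X\in V_0$ with $H_{b_0}(X)\in S$, those where $a_0$ is least form a translate $\Sigma$ of $S$. Let $m$ be this least value, and set
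\[
J(\rho)=\begin{cases}\emptyset,&\rho<m,\\ \bn(\Sigma),&\rho=m,\\ \bn\bigl(\{X\in V_0:\hat a(X)=\rho\}\bigr),&\rho>m.\end{cases}
\]
\end{itemize}
For $\alpha\in\Z_+^{n_1}$, $\beta\in\Z^{n_2}$ and $\gamma\in\Z_+^{n_3}$ put
\[
z_\alpha=z-\sum_j\lambda_j(\alpha_j+\tfrac12),\qquad
\nu_{\beta\gamma}=\sum_j\theta_j\beta_j+\sum_j\omega_j(\gamma_j+\tfrac12).
\]
We say that $z$ satisfies \emph{condition} (D) if for every $\alpha$ there is $N$ such that
\begin{equation}\label{eq:D}
\dist\bigl(\Im z_\alpha-\nu_{\beta\gamma},\,J(\Re z_\alpha)\bigr)\ge(2+|\beta|+|\gamma|)^{-N}\qquad\text{for all }\beta,\gamma,
\end{equation}
\emph{where $N$ may also depend on $\beta$ if $\Re z_\alpha=m$}. The distance to the empty set is $+\infty$, so only finitely many $\alpha$ matter.

\begin{theorem}\label{thm:acc}
Let $p$ be accretive.
\begin{enumerate}
\item If $p$ is of Airy type, then $P-z$ is invertible for every $z$.
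\item If $p$ is unstable, then $\cE(P)=\C$.
\item If $p$ is neutral, the following are equivalent: $P-z$ is globally regular and one-to-one; $P-z$ is invertible; $z$ satisfies (D). Unless $p$ is of Hermite type, they are also equivalent to the global regularity of $P-z$. If $p$ is of Hermite type, $P-z$ is globally regular if and only if (D) holds with the exception of finitely many $\gamma$.
\end{enumerate}
\end{theorem}

If $p$ is of wave type, a real translation gives $p(X)=q(X+\ii Y)$, where $q$ has exactly one negative square and $q(Y)<0$. By \cite[Theorem 21.5.3]{Ho3}, there are linear symplectic coordinates in which
\[
q=\tfrac12\sum_{j\le d}\omega_j(x_j^2+\xi_j^2)+\sum_{d<j\le d'}x_j^2+q_0,\qquad
q_0\in\{-x_n^2,\ \kappa x_n\xi_n,\ x_n^2+2x_{n-1}\xi_n\}.
\]
Here $\omega_j>0$, $\kappa\ne0$, and the indices occurring in $q_0$ exceed $d'$. Put $y_j=x_j(Y)$.

\begin{theorem}\label{thm:wave}
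Let $p$ be of wave type. If $q_0=-x_n^2$, then
\[
\cE(P)=\Bigl\{\sum_{j\le d}\omega_j(\gamma_j+\tfrac12)+\sum_{d<j\le d'}(x_j+\ii y_j)^2-(x_n+\ii y_n)^2:\ \gamma\in\Z_+^d,\ x\in\R^n\Bigr\}.
\]
In the other two cases $\cE(P)=\emptyset$. In all cases $P-z$ is invertible for $z\notin\cE(P)$.
\end{theorem}

\begin{theorem}\label{thm:gen}
Let $p$ be any polynomial of degree two, and assume that $\mathcal Z=\{X\in\R^{2n}:|X|=1,\ q(X)=0\}$ is not empty. Let $\varrho$ be the minimum of $\{\Re q,\Im q\}$ on $\mathcal Z$.
\begin{enumerate}
\item If $\varrho<0$, then $\cE(P)=\C$.
\item If $\varrho>0$, then $P-z$ is globally regular and one-to-one for every $z$.
\end{enumerate}
\end{theorem}

With Proposition \ref{pro:tw} and Lemma \ref{lem:range}, these theorems give the following result.

\begin{corollary}\label{cor:tw}
Let $A$ be a twisted differential operator with source $p^w$, in any dimension. If the range of $p$ is not dense, then $A-z$ is globally regular if and only if it is invertible. After the normalization of Lemma \ref{lem:range}, this happens in exactly three cases: $p$ is of Airy type; $p$ is neutral and $z$ satisfies (D); $p$ is of wave type and $z$ lies outside the set $\cE(P)$ of Theorem \ref{thm:wave}. For arbitrary $p$ with $\mathcal Z\neq\emptyset$, the operator $A-z$ is globally regular for all $z$ if $\varrho>0$, and for no $z$ if $\varrho<0$.
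\end{corollary}

\begin{remark}
Let $n\ge2$. If $\mathcal Z=\emptyset$, a non-zero multiple of $p$ is accretive by \cite{Ca}. So only symbols with dense range and $\varrho=0$ are left undecided. Suppose $\varrho=0$ is attained at $X_0$, so that $h(\mathrm dq(X_0))=0$. Choose linear forms $\ell,\ell'$ with $\ell(X_0)=0$, $h(\ell)>0$ and $\ell'(X_0)=1$. For every $\epsilon>0$, one of the forms $q\pm\epsilon\ell\ell'$ has $\varrho<0$. Hence the semialgebraic set of forms with $\varrho=0$ has empty interior, and so lies in a proper algebraic set.
\end{remark}

\begin{remark}
The operators $P_1,P_2$ of the introduction are neutral, with $S=\{\xi=0\}$ and $n_1=n_3=m=0$. For $P_1$ we have $n_2=0$, $J(0)=\{0\}$, and $J(\rho)=\R$ for $\rho>0$. For $P_2$ the frequencies are $1,\theta$, and $J(\rho)=\{0\}$ for $\rho\ge0$. The last two examples are unstable and of Airy type, respectively.

The Fourier transform turns $P_1-z$ and its transpose into $\xi_1^2\mp\xi_2\partial_{\xi_1}-z$. On $\xi_2\ne0$ the null solutions are $c(\xi_2)\exp(\pm(\xi_1^3/3-z\xi_1)/\xi_2)$, and they are temperate only if $c=0$. The top coefficient of a null solution supported in $\xi_2=0$ is annihilated by $\xi_1^2-z$. So both operators are one-to-one for non-real $z$.
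\end{remark}

\subsection{Proof of Theorem \ref{thm:acc}}

We shall reduce the theorem to the following special case, which is proved in Section \ref{sec:5}.

\begin{proposition}\label{pro:model}
Assume that $p$ is accretive, not of Airy type, and that $\cL=\cL_0$. Then $P$ has an eigenvector in $\cS'$, and $P-z$ is invertible when (D) holds. If $p$ is not of Hermite type, the global regularity of $P-z$ implies (D). If $p$ is of Hermite type, then $n_3=n$ and, in suitable coordinates, $p=\text{const}+\frac\ii2\sum\omega_j(x_j^2+\xi_j^2)$.
\end{proposition}

\subsubsection{Ladder operators}

Subtracting a constant, we assume $a=\sum L_j^2$ with $L_j$ real and affine. Let
\[
\cN=\{\ell\in\cL:H_\ell\in S+\ii S\},\qquad \cN_\pm=\cN\cap\cL_\pm,\qquad \cM=\{\ell\in\cL:\{\ell,\cN\}=0\}.
\]
We have $T\ell=H_b\ell-2\ii\sum\{L_j,\ell\}L_j$ and $H_{\{b,\ell\}}=-FH_\ell$. Therefore $\cN$ is the largest $T$-invariant subspace commuting with all the $L_j$, and on it $T$ is the real operator $H_b$. Moreover $\cN_-=\cN_+=0$ exactly when the spectrum of $F|_S$ is imaginary.

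The identity $\{T\ell,\ell'\}+\{\ell,T\ell'\}=0$ has two consequences. First, $\cM$ is the smallest $T$-invariant subspace containing $1$ and the $L_j$. Second, the bracket pairs $\cL_-$ and $\cL_+$ non-degenerately, and the commutant of $\cL_\pm$ is $\cL_\pm\oplus\cL_0$. Taking $H_\ell=-Y$, we also see that
\begin{equation}\label{eq:airy}
p\text{ is of Airy type}\iff T\ell=1\text{ for some }\ell\in\cM\cap\cN.
\end{equation}

In the derivative of $h(\e^{tT}\ell)$ the terms containing $H_b$ cancel by the Jacobi identity, and we find
\begin{equation}\label{eq:mono}
\frac{\mathrm d}{\mathrm dt}h(\e^{tT}\ell)=-4\sum_j\bigl|\{L_j,\e^{tT}\ell\}\bigr|^2.
\end{equation}
So the analytic function $h(\e^{tT}\ell)$ is non-increasing, and it is constant exactly when $\ell\in\cN$. Letting $t\to\pm\infty$, we obtain
\begin{equation}\label{eq:sign}
h>0\text{ on }\cL_-\setminus\cN_-,\qquad h<0\text{ on }\cL_+\setminus\cN_+,\qquad h=0\text{ on }\cN_\pm.
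\end{equation}

\begin{lemma}\label{lem:red}
Let $p$ be accretive, and let $\lambda_1,\dots,\lambda_{n_1}$ be the eigenvalues of $T$ on $\cL_+$. There are affine symplectic coordinates $(X',X'')$, with $X'\in\R^{2n_1}$, in which $\cL_-$ has the basis
\[
\ell_j=x_j\quad(j\le\dim\cN_-),\qquad \ell_j=(x_j+\ii\xi_j)/\sqrt2\quad(\dim\cN_-<j\le n_1).
\]
With $p_0(X'')=p(0,X'')$, $P_0=p_0^w$ and suitable $\ell_j'\in\cL$, we have
\begin{equation}\label{eq:red}
P=P_0+\tfrac12\sum\lambda_j+\sum\ell_j'\ell_j.
\end{equation}
The symbol $p_0$ is accretive, its map $T_0$ has imaginary spectrum, and it is of Airy type if and only if $p$ is. If $\cN_-=\cN_+=0$, then $p$ and $p_0$ have the same $S$ and the same $F|_S$.
\end{lemma}
\begin{proof}
Take a real basis of $\cN_-$ and complete it, using \eqref{eq:sign}, by $h$-orthonormal elements of $\cL_-$. Since $\cL_-$ is commutative and contains no non-zero constant, this gives the coordinates.

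Write $p=g+\sum\ell_j'\ell_j$, where $g$ depends only on $X''$ and on the variables $\xi_j$, respectively $\bar\ell_j$, conjugate to the $\ell_j$. From $T\ell_j\in\cL_-$ we get $\{g,\ell_j\}=0$, so $g=p_0$. It follows that $T\ell_k=-\sum_j[\ell_k,\ell'_j]\ell_j$. The eigenvalues of $T$ on $\cL_-$ are the $-\lambda_j$, so $\sum[\ell_j,\ell_j']=\sum\lambda_j$. This gives \eqref{eq:red}.

Let $\cL''$ be the affine functions of $X''$. The commutant of $\cL_-$ is $\cL_-\oplus\cL''=\cL_-\oplus\cL_0$, and $T\ell-T_0\ell\in\cL_-$ for $\ell\in\cL''$. So the projection along $\cL_-$ is an isomorphism $\cL_0\to\cL''$ which preserves brackets and constants and carries $T$ to $T_0$. We claim that
\[
\cN\cap(\cL_-\oplus\cL'')=\cN_-\oplus\cN'',
\]
where $\cN''$ is the space $\cN$ of $p_0$. Both sides are spanned by real elements, the left one being a spectral subspace of $H_b|_\cN$. Real elements of $\cL_-$ lie in $\cN_-$ by \eqref{eq:sign}. Hence the left side is $\cN_-\oplus(\cN\cap\cL'')$. The second summand is $T_0$-invariant and commutes with the $L_j$, so it lies in $\cN''$. Conversely, a real $\ell\in\cN''$ commutes with the $L_j$, so $T\ell-T_0\ell$ is real and lies in $\cN_-$. Thus the right side is $T$-invariant, and it lies in $\cN$.

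The projection therefore maps $\cN\cap\cL_0$ onto $\cN''$. A solution of $T\ell=1$ lies in $\cL_0$ and so commutes with $\cN_\pm$. Hence \eqref{eq:airy} holds for $p$ exactly when it holds for $p_0$. If $\cN_-=\cN_+=0$, then $\cN=\cN''$ and $T=T_0$ there.
\end{proof}

\subsubsection{Symbols of Airy type}

For $u\in\cS$ we have $\frac{\mathrm d}{\mathrm dt}\|\e^{-tP}u\|^2=-2\sum\|L_j\e^{-tP}u\|^2$. By \eqref{eq:comm}, $(\e^{-sT}L_j)\e^{-P}=\e^{-sP}L_j\e^{-(1-s)P}$. Hence
\[
\sum_j\int_0^1\|(\e^{-sT}L_j)\e^{-P}u\|^2\,\mathrm ds\le\tfrac12\|u\|^2 .
\]
Every $\ell\in\cM$ is a constant plus $\sum_j\int_0^1c_j(s)\e^{-sT}L_j\,\mathrm ds$ with continuous $c_j$. So $\ell\e^{-P}$ is bounded on $L^2$.

Take $\ell$ as in \eqref{eq:airy}. Then \eqref{eq:comm} reads $t\e^{-tP}=\ell\e^{-tP}-\e^{-tP}\ell$. It follows that $\e^{-P}\ell$ is bounded too, and that $t\|\e^{-tP}\|\le C\|\e^{-(t-1)P}\|$ for $t\ge1$. Thus $\|\e^{-tP}\|$ decays faster than any exponential. By \eqref{eq:comm} again,
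\[
\|\e^{-tP}f\|_k\le C_k\e^{C_kt}\|\e^{-tP}\|\,\|f\|_k .
\]
Therefore, for all $z\in\C$ and $f\in\cS$, the integral
\begin{equation}\label{eq:laplace}
u=\int_0^\infty\e^{tz}\e^{-tP}f\,\mathrm dt
\end{equation}
converges in $\cS$ and solves $(P-z)u=f$. Since $\bar p$ is also of Airy type, Proposition \ref{pro:fa} gives (A).

\subsubsection{Unstable symbols}

\paragraph{Assume $\cN_+\ne0$.} We show that, for every $z$, the operator $P-z$ is neither one-to-one nor globally regular.

By Lemma \ref{lem:red} and Proposition \ref{pro:model}, $P_0$ has a temperate eigenvector. Tensoring it with Dirac masses and Gaussians and using \eqref{eq:red}, we get $v\in\cS'\setminus\{0\}$ with $\cL_-v=0$ and $Pv=z_0v$.

Take an eigenvector of $T$ in $\cN_+$, real if its eigenvalue is real, and let $\kappa>0$ be the real part of that eigenvalue. The real and imaginary parts of the eigenvector commute. We take them as space variables $\eta\in\R^r$, where $r=1$ or $2$. Then $[P,|\eta|^s]=s\kappa|\eta|^s$. Choose $E_k\in\cL_-$ with $[E_k,\eta_j]=\delta_{jk}$. Since $E_1^N\eta_1^Nv=N!\,v$, the support of $v$ is not contained in $\{\eta=0\}$.

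For large $\Re s$, the product $u(s)=|\eta|^sv$ is holomorphic with values in $\cS'$, and
\[
(P-z_0-s\kappa)u(s)=0,\qquad \sum_kE_k^2\,u(s+2)=(s+2)(s+r)u(s).
\]
As for the Riesz distributions, the second identity continues $u$ meromorphically to $\C$. The first identity persists, and $u(s)=|\eta|^sv$ on $\eta\ne0$. Given $z=z_0+s_0\kappa$, the Laurent coefficients $u_j$ at $s_0$ satisfy $(P-z)u_j=\kappa u_{j-1}$. The first non-zero one lies in the kernel of $P-z$.

Suppose $P-z$ is globally regular. Then all $u_j$ belong to $\cS$, by induction. Those with $j<0$ vanish, being supported in $\{\eta=0\}$. On $\eta\ne0$ we have $u_0=|\eta|^{s_0}v$, which is not zero, and $u_1=u_0\log|\eta|$. As both are smooth, $u_0$ is flat on $\{\eta=0\}$. So $|\eta|^{-N}u_0\in\cS$ is an eigenvector with eigenvalue $z-N\kappa$. For large $N$ this contradicts $\Re(Pu,u)\ge0$.

\paragraph{Assume $\cN_+=0$.} Then $\cN_-\ne0$, and the previous case applies to $\bar p$. So $P^*-\bar z$ is never one-to-one, and $P-z$ never maps $\cS$ onto $\cS$. If $\Re z<0$, the equation $(P-z)u=f\in\cS$ always has a solution in $L^2$. Hence $\cE(P)\supset\{\Re z<0\}$. Since $\cL_+\ne0$, there is $\ell\neq0$ with $T\ell=\lambda_1\ell$. By \eqref{eq:sign} and Lemma \ref{lem:hermite}, $\ell$ is one-to-one on $\cQ$. From $P\ell=\ell(P+\lambda_1)$ we get $\cE(P)+\lambda_1\subset\cE(P)$. Thus $\cE(P)=\C$, and (B) is proved.

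\subsubsection{Neutral symbols}

Now $\cN_-=\cN_+=0$, and all the $\ell_j$ of Lemma \ref{lem:red} are annihilation operators. By Hermite expansion, $\|u\|_k$ is equivalent to the sum of the norms $\|wu\|$, where $w$ runs over the products of at most $k$ factors among the $\ell_j$ and the coordinates $X''$. These factors lie in $\cL_-\oplus\cL_0$, where $\e^{tT}$ grows at most polynomially for $t\ge0$. So \eqref{eq:comm} gives $\|\e^{-tP}f\|_k\le C_k(1+t)^{N_k}\|f\|_k$. The same holds for $P^*$. By \eqref{eq:laplace} and Proposition \ref{pro:fa}, $P-z$ is invertible for $\Re z<0$.

By Schur's theorem we may choose the orthonormal basis so that $T\ell_j+\lambda_j\ell_j$ lies in the span of $\ell_1,\dots,\ell_{j-1}$. Let $\cX$ be one of $\cS,\cS',\cQ$. Let $\cX_j$ be the common kernel of $\ell_1,\dots,\ell_j$ in $\cX$, which is $P$-invariant. Lemma \ref{lem:hermite} gives the exact sequence
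\[
0\longrightarrow\cX_j\longrightarrow\cX_{j-1}\xrightarrow{\ \ell_j\ }\cX_{j-1}\longrightarrow0 .
\]
The operators $P-z$, $P-z$ and $P-z+\lambda_j$, acting on the three terms, commute with the arrows. If two of them are bijective, so is the third.

Let $\sigma_j$ be the set of $z$ for which $P-z$ is not bijective on $\cX_j$. We obtain first, by induction, that $\sigma_j\subset\{\Re z\ge0\}$. We obtain next that $\sigma_{j-1}\subset\sigma_j\cup(\sigma_{j-1}+\lambda_j)$. Iteration gives $\sigma_{j-1}\subset\sigma_j+\Z_+\lambda_j$. In view of \eqref{eq:red}, this proves:
\begin{equation}\label{eq:up}
\text{if every $P_0-z_\alpha$ is bijective on $\cX$, then so is $P-z$.}
\end{equation}
Conversely, an eigenvector of $P_0$, tensored with the Gaussian, is an eigenvector of $P$, with the eigenvalue increased by $\frac12\sum\lambda_j$. An eigenvector of $T$ for $\lambda_j$ is one-to-one on $\cX$ by \eqref{eq:sign}, and it raises eigenvalues of $P$ by $\lambda_j$. Hence:
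\begin{equation}\label{eq:down}
\text{if $P-z$ is one-to-one on $\cX$, then so is every $P_0-z_\alpha$.}
\end{equation}
Condition (D) holds for $p$ at $z$ exactly when it holds for $p_0$ at every $z_\alpha$. So (C) follows from \eqref{eq:up}, \eqref{eq:down} and Proposition \ref{pro:model}, together with Lemma \ref{lem:hermite}(B) for the Hermite type. \qed

\subsection{Proof of Theorem \ref{thm:wave}}

We may discard the pairs $(x_j,\xi_j)$ which do not occur in $q$. Let $z$ be real, $u\in\cS$, $f=(P-z)u$ and $K^2=\sum_{j=0}^k\|L_ju\|^2$. The commutator $[q^w,L_0]$ is a combination of the $L_j$, so \eqref{eq:wave} gives
\[
\Im(f,L_0u)=2c\|L_0u\|^2+\mathcal O(K\|u\|),\qquad
\Re(f,u)=K^2-2\|L_0u\|^2+(c^2-z)\|u\|^2 .
\]
Eliminating $\|L_0u\|^2$, we get $\frac12K^2+(-z-C)\|u\|^2\le C\|f\|^2$, with $C$ independent of $z$. The same holds for $P^*$.

Let $\eta$ denote the variables $x_j$ which occur in $q$ while $\xi_j$ does not. Then $P$ is a family of operators $P_\eta$ in the remaining variables, and the computation above is valid for each fixed $\eta$, with the same constant. The $L_j$ span all the variables occurring in $q$. Hence, for every $z\in\C$,
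\begin{equation}\label{eq:fibre}
|\eta|\,\|v\|+\|v\|_1\le C_z\bigl(\|(P_\eta-z)v\|+\|v\|\bigr).
\end{equation}
For large negative $z$ the last term can be omitted, for $P_\eta$ and for its adjoint. By Lemma \ref{lem:semi} it follows that $P_\eta$ has compact resolvent in $L^2$, and so discrete spectrum.

Suppose that $z$ lies in the spectrum of no $P_\eta$. Then the resolvents $(P_\eta-z)^{-1}$ are uniformly bounded. For large $\eta$ this follows from \eqref{eq:fibre}. On compact sets it follows by a Neumann series, because $P_\eta-P_{\eta'}$ has degree at most one and coefficients $\mathcal O(|\eta-\eta'|)$. So $P-z$ has a bounded inverse $R$ on $L^2$, and the $L_jR$ are bounded. Conjugation by a phase space translation $X_0$ adds to $P$ a combination of $1,L_0,\dots,L_k$, whose coefficients are polynomials in $X_0$ vanishing at $0$. Hence the conjugates of $R$ and $R^*$ depend smoothly on $X_0$ in operator norm. Since $\cS$ is the space of smooth vectors for these translations, $R$ and $R^*$ preserve $\cS$. Thus $P-z$ is invertible.

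It remains to find the spectra. Note that $q_0(Y)<0$.

If $q_0=\kappa x_n\xi_n$, then $y_n\ne0$. For real $t$, multiplication by $(x_n+\ii y_n)^{\ii t}$ is an automorphism of $L^2$ and $\cS$ which conjugates $P_\eta$ to $P_\eta+\kappa t$. If $q_0=x_n^2+2x_{n-1}\xi_n$, then $y_{n-1}\ne0$, and $x_{n-1}$ is one of the parameters $\eta$. Multiplication by $\e^{\ii tx_n}$ conjugates $P_\eta$ to $P_\eta+2t(x_{n-1}+\ii y_{n-1})$. In both cases the spectrum is discrete and invariant under a line of translations, so it is empty.

If $q_0=-x_n^2$, then $P_\eta$ is a constant plus a complex translate of a harmonic oscillator. The translated Hermite functions are a complete system of eigenvectors. So the union of the spectra is the set in the statement. For $z$ in this set, $P-z$ annihilates a distribution $\delta(\eta-\eta^0)\otimes v\notin\cS$. \qed

\subsection{Proof of Theorem \ref{thm:gen}}

(A) Let $\varrho$ be attained at $X_0\in\mathcal Z$. Then $p(tX_0+X)=t\ell(X)+p(X)$, where $\ell\in\cL$ and $h(\ell)=-2\varrho>0$. By Lemma \ref{lem:hermite} there are $v_j\in\cS$ with $\|v_0\|=1$, $\ell v_0=0$ and $\ell v_{j+1}=-(P-z)v_j$. Let $u_t$ be the phase space translate of $\sum_0^Nt^{-j}v_j$ by $tX_0$. As $t\to\infty$,
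\begin{equation}\label{eq:quasi}
\|u_t\|\to1,\qquad\|u_t\|_1\to\infty,\qquad\|(P-z)u_t\|_k=\mathcal O(t^{k-N}).
\end{equation}
Since $N$ is arbitrary, \eqref{eq:apriori} fails.

(B) For large $C$, the operator $\{a,b\}^w+CP^*\Lambda^{-2}P$ has order two and positive principal symbol. Moreover $2\{a,b\}^w=P^*P-PP^*$. So G\aa rding's inequality in Shubin's calculus gives
\begin{equation}\label{eq:sub}
\|u\|_1\le C_z\bigl(\|(P-z)u\|+\|u\|\bigr),\qquad u\in\cS .
\end{equation}
Suppose $\Lambda^su\in L^2$ and $(P-z)u\in\cS$. Apply \eqref{eq:sub} to $\Lambda^s\chi_\epsilon^wu$, with $\chi_\epsilon$ as in Lemma \ref{lem:semi}. The operators $[P,\Lambda^s\chi_\epsilon^w]\Lambda^{-s}$ are uniformly bounded, so $\Lambda^{s+1}u\in L^2$. By iteration $u\in\cS$.

Assume now that $Pu=zu$ with $0\ne u\in\cS$. Let $G_k$ be the span of the functions $wu$, where $w$ is a product of at most $k$ factors $x_j,D_j$. Let $c_k$ be the largest of the norms $\|wu\|$. Since $(P-z)wu=[P,w]u$, the space $G_k$ is $P$-invariant, and \eqref{eq:sub} gives $c_{k+1}\le C(k+1)c_k$. So the phase space translates of $u$ depend analytically, in $L^2$, on the translation. A function orthogonal to all $G_k$ is then orthogonal to all these translates, and it vanishes by irreducibility. Thus $\bigcup G_k$ is dense in $L^2$.

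The $G_k$ are finite-dimensional, so we can choose $z'$ which is an eigenvalue of $P$ on none of them. The closure of $P-z'$ in $L^2$ then has dense range. It has closed range by \eqref{eq:sub} and compactness, so it is onto. Hence $\|v\|\le C\|(P^*-\bar z')v\|$ on $\cS$. But (A) applies to $\bar p$, and \eqref{eq:quasi} contradicts this estimate. \qed

\section{The model operator}\label{sec:5}

This section proves Proposition \ref{pro:model}. Throughout, $p$ is accretive, not of Airy type, and $T$ has imaginary spectrum. We write $B,\Bs,\Bn$ for the quantizations of $b,\bs,\bn$.

\subsection{Normal form}\label{sec:normal}

First, $\cM\subset\cN$. Otherwise there is $\ell\in\cM\setminus\cN$ which is an eigenvector of $T$ modulo $\cM\cap\cN$. The eigenvalue is imaginary and $\cM\cap\cN$ commutes with $\cM$. So $h(\e^{tT}\ell)$ is constant, contrary to \eqref{eq:mono}.

Thus $S^\sigma\subset S$, and $\cM$ has a basis $1,\eta_1,\dots,\eta_r$ of commuting real functions. The function $a$ depends only on $\eta$. Since $H_a$ maps $\cL$ into $\cM$ and $\cM$ to $0$, the map $H_b$ has the same eigenvalues as $T$.

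Write $H_b\eta=M\eta+v$. By \eqref{eq:airy}, $v$ lies in the range of the matrix $M$. So $M\eta+v$ has zeros, and these describe the points where $H_b(X)\in S$. Let $a_2$ be the quadratic part of $a(\eta)$. By the maximality of $S$,
\begin{equation}\label{eq:obs}
\int_0^1a_2(\e^{sM}\eta)\,\mathrm ds>0\qquad\text{for }\eta\ne0 .
\end{equation}
In particular $a_2$ is definite on $\ker M$, so $a$ has a unique minimum among the zeros of $M\eta+v$. We move it to $\eta=0$ and subtract $m$ from $p$. Then $v=0$, $\Sigma=\{\eta=0\}$ and $a(0)=m=0$. The linear part of $a$ vanishes on $\ker M$, so it equals $g(M\eta)$ for a linear form $g$.

The semisimple and nilpotent parts of $H_b$ are real derivations of the Lie algebra $\cL$ which annihilate the constants. So they are Hamiltonian, and this defines $\bs$ and $\bn$ up to a constant. The flow of $H_{\bs}$ has compact closure and preserves $\Sigma$. We take a fixed point in $\Sigma$ as the origin, and normalize $\bs(0)=0$. Choose an invariant Hermitian structure compatible with the symplectic form. It splits $\R^{2n}$ invariantly into the complex span of $S^\sigma$, which is a copy of $T^*\R^r$, and its orthogonal $W\cong S/S^\sigma$.

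We use the $\eta_j$ as space variables, with dual variables $y_j$, and we write $X'=(x,\xi)$ for coordinates in $W$. Let $M=M_{\mathrm s}+M_{\mathrm n}$ be the Jordan decomposition. In suitable coordinates $M_{\mathrm s}$ is skew-symmetric, and
\begin{equation}\label{eq:nf}
b=M\eta\cdot y+b_1(\eta,X'),\qquad
\Bs=\sum_{j\le n_2}\theta_jD_{\varphi_j}+\tfrac12\sum_{j\le n_3}\omega_j(x_j^2+D_{x_j}^2),
\end{equation}
where $\varphi_j$ is the polar angle of $(\eta_{2j-1},\eta_{2j})$. The real matrix $M$ has imaginary spectrum, hence trace zero. Therefore
\[
P=M\eta\cdot\partial_\eta+a(\eta)+\ii b_1^w.
\]
Hermite type means that $r=0$, $n_3=n$ and $\bn$ is constant. This proves the last assertion of the proposition. By Fourier and Hermite expansion, each $f\in\cS$ is a sum $\sum f_{\beta\gamma}$, where $\Bs f_{\beta\gamma}=\nu_{\beta\gamma}f_{\beta\gamma}$ and every norm $\|f_{\beta\gamma}\|_k$ decreases rapidly in $(\beta,\gamma)$.

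Since $\e^{\ii tB}\eta\,\e^{-\ii tB}=\e^{tM}\eta$, we have
\begin{equation}\label{eq:polar}
\e^{-tP}=\e^{-\ii tB}\e^{-\Phi_t},\qquad\Phi_t(\eta)=\int_0^ta(\e^{sM}\eta)\,\mathrm ds ,
\end{equation}
and $\e^{-tP}$ moves supports in $\eta$ by $\e^{tM}$. We claim that
\begin{equation}\label{eq:phi}
\Phi_t(\eta)\ge ct\max_{0\le s\le t}|\e^{sM}\eta|^2-C,\qquad t\ge1,
\end{equation}
with $c>0$. By \eqref{eq:obs}, the contribution of $a_2$ dominates a positive multiple of $\int_0^t|\e^{sM}\eta|^2\,\mathrm ds$. The integrand equals $|\e^{sM_{\mathrm n}}\eta|^2$. This is a non-negative polynomial in $s$ of bounded degree, so its mean and its maximum on $[0,t]$ are comparable. The linear part of $a$ contributes $g(\e^{tM}\eta-\eta)$, which is absorbed. This proves \eqref{eq:phi}.

By \eqref{eq:comm} and \eqref{eq:polar},
\begin{equation}\label{eq:decay}
\|\e^{-tP}f\|_k\le C_k(1+t)^{N_k}\sum_w\|\e^{-\Phi_t}wf\|,
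\end{equation}
where $w$ runs over the monomial differential operators with symbol of degree at most $k$.

\begin{lemma}\label{lem:lap}
Let $f\in\cS$. The equation $(P-z)u=f$ has a solution in $\cS$ in each of these cases: $\Re z<0$; $\Re z=0$ and $f$ is flat on $\{\eta=0\}$; $f$ vanishes for $|\eta|\le R$, where $R$ is large, depending on $z$.
\end{lemma}
\begin{proof}
By \eqref{eq:phi} and \eqref{eq:decay}, the integral \eqref{eq:laplace} converges in $\cS$. In the second case we use that $|\eta|^{-N}wf\in L^2$ for all $N$.
\end{proof}

\subsection{Three lemmas}

Suppose that $M$ is semisimple, which includes the case $r=0$. Then $\bn$ does not depend on $y$, and $\hat a=\lim\Phi_t/t$ is a positive definite quadratic form in $\eta$. The self-adjoint operators $\hat a$, $\Bn$, $\Bs$ commute. The maps $H_{\hat a}$ and $H_{\bn}$ are commuting nilpotent maps of $\cL$.

\begin{lemma}\label{lem:res}
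Let $M$ be semisimple. If $\zeta$ is at distance at least $\epsilon\in(0,1]$ from the $L^2$ spectrum of $\hat a+\ii\Bn$, then
\[
\|(\hat a+\ii\Bn-\zeta)^{-1}f\|_k\le C_k\epsilon^{-N_k}\|f\|_k .
\]
Consequently, if no $z-\ii\nu_{\beta\gamma}$ lies in that spectrum, then $\hat a+\ii B-z$ has dense range in $\cS$. It maps $\cS$ onto $\cS$ if the distances are at least $(2+|\beta|+|\gamma|)^{-N}$ for some $N$.
\end{lemma}
\begin{proof}
Take $\phi\in C^\infty(\C)$ with $\phi(w)=1/w$ for $|w|\ge1$. Since $\bar\partial\phi\in C_c^\infty$ and $\phi$ vanishes at infinity, its Fourier transform is a Schwartz function divided by $t_1+\ii t_2$. So this transform is integrable against every polynomial. The resolvent equals $\epsilon^{-1}\phi((\hat a+\ii\Bn-\zeta)/\epsilon)$. Fourier inversion writes it as a superposition of the unitary operators $\exp(\ii(t_1\hat a+t_2\Bn)/\epsilon)$. By \eqref{eq:comm} and nilpotency, their norms with respect to $\|\cdot\|_k$ grow polynomially in $|t|/\epsilon$. This proves the estimate.

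For the rest, $\hat a+\ii B-z$ maps $(\hat a+\ii\Bn+\ii\nu_{\beta\gamma}-z)^{-1}f_{\beta\gamma}$ to $f_{\beta\gamma}$. Under the last hypothesis these functions can be summed in $\cS$.
\end{proof}

\begin{lemma}\label{lem:eig}
Let $M$ be semisimple. For all $X_0\in\R^{2n}$ and all $\beta,\gamma$ there is $u\in\cS'\setminus\{0\}$ with
\[
\hat au=\hat a(X_0)u,\qquad\Bn u=\bn(X_0)u,\qquad\Bs u=\nu_{\beta\gamma}u .
\]
\end{lemma}
\begin{proof}
We first show, by induction on the dimension, the following fact. If $e$ is real of degree at most two and $H_e$ is nilpotent on $\cL$, then each value $e(X_0)$ is an eigenvalue of $e^w$ on $\cS'$. This is trivial in dimension zero. Otherwise there is a non-constant real affine function, which we take as $x_1$, such that $H_ex_1=c$ is constant.

If $c=0$, then $e$ does not depend on $\xi_1$. We take $\delta(x_1-x_1(X_0))\otimes v$, with $v$ given by the induction hypothesis. If $c\ne0$, the group $\exp(-\ii te^w)$ translates supports in $x_1$ by $ct$. So for $0\ne f\in C_c^\infty$ the integral $\int_\R\e^{\ii t\tau}\exp(-\ii te^w)f\,\mathrm dt$ converges in $\cS'$. By Fourier inversion it is non-zero for some real $\tau$, and it is then an eigenvector for $\tau$. Multiplication by $\e^{\ii sx_1}$ gives every other real eigenvalue.

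Let $\mathcal G\subset\cS'$ be the space of distributions annihilated by some powers of $\hat a-\hat a(X_0)$ and of $\Bn-\bn(X_0)$. By the fact just proved, applied on $W$, it contains a non-zero element $\delta(\eta-\eta(X_0))\otimes v$. By nilpotency, $\mathcal G$ is stable under all differential operators with polynomial coefficients. By \eqref{eq:nf}, $\Bs$ has an eigenfunction $\phi$ for $\nu_{\beta\gamma}$ which is a polynomial times the standard Gaussian. Applying differential operators with polynomial coefficients to $\phi$ yields all Hermite functions. So $\phi$ is not orthogonal to $\mathcal G$.

The projection onto $\ker(\Bs-\nu_{\beta\gamma})$ acts on $\cS'$ and commutes with $\hat a$ and $\Bn$. It therefore produces a non-zero element of $\mathcal G\cap\ker(\Bs-\nu_{\beta\gamma})$. Applying suitable powers of $\hat a-\hat a(X_0)$ and $\Bn-\bn(X_0)$ to this element gives $u$.
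\end{proof}

Write $z=\rho+\ii\tau$. We call $z$ \emph{resonant} if $\tau-\nu_{\beta\gamma}\in J(\rho)$ for some $\beta,\gamma$.

\begin{lemma}\label{lem:fin}
Assume that $J(\rho)$ is closed and has finitely many components. If $z$ is not resonant and (D) fails, then $J(\rho)$ is finite.
\end{lemma}
\begin{proof}
The $\nu_{\beta\gamma}$ form a translate of the semigroup generated by the $\pm\theta_j$ and the $\omega_j$. If these generators all have the same sign, or are all commensurable, the set has no finite accumulation point. Then the distances in \eqref{eq:D} have a positive lower bound, which is excluded. So two generators have a negative irrational ratio, and the set is dense. As $z$ is not resonant, $J(\rho)$ contains no interval.
\end{proof}

\subsection{Proof of Proposition \ref{pro:model}}

Let $B_1$ be the quantization of $b_1(0,X')$. The operator $\ii B_1$ satisfies the hypotheses of this section with $r=0$, and it has the same $\omega_j$ and the same $J(0)$ as $P$. By Lemma \ref{lem:eig}, $B_1$ has an eigenvector $v$ in $\cS'$. Then $\delta(\eta)\otimes v$ is an eigenvector of $P$.

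The hypotheses and condition (D) are unchanged when $(p,z)$ is replaced by $(\bar p,\bar z)$. By Proposition \ref{pro:fa} it is therefore enough to prove two things: under (D), $P-z$ maps $\cS$ onto $\cS$; and if (D) fails and $p$ is not of Hermite type, then $z\in\cE(P)$. Lemma \ref{lem:lap} settles the case $\rho<0$.

\paragraph{Assume $r=0$.} Then $P=\ii B$, and $J(\rho)=\emptyset$ for $\rho\ne0$. The set $J(0)$ is the range of $\bn$, so it is a point, a closed half-line or $\R$. It contains the spectrum of $\Bn$, because a non-negative polynomial of degree two is a sum of squares. By Lemma \ref{lem:res}, $P-z$ maps $\cS$ onto $\cS$ under (D).

Suppose that (D) fails, so that $\rho=0$, and that $p$ is not of Hermite type. If $\bn$ is constant, then $n_3<n$, and $z\in\cE(P)$ by Proposition \ref{pro:tw} and Lemma \ref{lem:hermite}(B). Otherwise $z$ is resonant by Lemma \ref{lem:fin}. Lemma \ref{lem:eig} then gives a null solution $u\neq0$ which is an eigenvector of $\Bn$. Choose real $\ell,\ell'\in\cL$ with $H_{\bn}\ell'=\ell\ne0$ and $H_{\bn}\ell=0$. If $u$ were in $\cS$, we would get $\|\ell u\|^2=(\ii[\Bn,\ell\ell']u,u)=0$, so $u=0$. Hence $z\in\cE(P)$.

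We record one more fact about the case $r=0$. It follows from Lemma \ref{lem:res}, applied to $P$ and $P^*$, and from Lemmas \ref{lem:fin} and \ref{lem:hermite}(B).
\begin{quote}
$(*)$\quad If $z$ is not resonant, then $P-z$ is one-to-one and has dense range in $\cS$. It is then bijective on $\cS$ exactly when (D) holds.
\end{quote}

\paragraph{Assume $r\ge1$ and $\rho=0$.} Let $\mathcal I_j\subset\cS$ be the space of functions vanishing to order at least $j$ on $\{\eta=0\}$. It is $P$-invariant. The quotient $\mathcal I_j/\mathcal I_{j+1}$ consists of the homogeneous polynomials of degree $j$ in $\eta$ with Schwartz coefficients, and $P$ acts on it as $M\eta\cdot\partial_\eta+\ii B_1$. Hence $P-z$ acts on each $\cS/\mathcal I_j$ as a finite triangular matrix with diagonal entries
\begin{equation}\label{eq:diag}
\ii(B_1+\theta\cdot\beta-\tau),
\end{equation}
and every $\beta\in\Z^{n_2}$ occurs for some $j$. Since $N$ may now depend on $\beta$, condition (D) says precisely that each operator \eqref{eq:diag} satisfies its own condition (D).

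If so, all these operators are bijective on $\cS$. Then $(P-z)u=f$ can be solved in formal power series in $\eta$ with Schwartz coefficients. Borel's lemma reduces the equation to one with a flat right-hand side, which is solved by Lemma \ref{lem:lap}.

Next suppose that $z$ is resonant. By Lemma \ref{lem:eig} there are $\beta$ and $v\ne0$ with $B_1v=(\tau-\theta\cdot\beta)v$. There is also a non-zero combination $w$ of derivatives of $\delta(\eta)$, all of the same order $j$, with $M\eta\cdot\partial_\eta w=\ii(\theta\cdot\beta)w$. Applying all operators with symbol of degree at most $j$ to the eigenvector $\delta\otimes v$, we obtain a finite-dimensional $P$-invariant space $G$ containing $w\otimes v$. The distributions in $G$ involving only derivatives of $\delta$ of order less than $j$ form an invariant subspace. It contains $(P-z)(w\otimes v)$ but not $w\otimes v$. So $z$ is an eigenvalue of $P$ on $G$. Elements of $G$ are supported in $\{\eta=0\}$, and therefore $z\in\cE(P)$.

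Finally suppose that $z$ is not resonant and that $P-z$ is globally regular. By $(*)$, the operators \eqref{eq:diag} are one-to-one with dense range. By Lemma \ref{lem:lap}, a temperate distribution annihilating $(P-z)\cS$ is supported in $\{\eta=0\}$. It then annihilates some $\mathcal I_j$, and it is zero by the triangular structure. Since $(P-z)\cS$ is closed, it equals $\cS$. So $P-z$ is onto on each $\cS/\mathcal I_j$. In a surjective triangular matrix with one-to-one diagonal entries, all these entries are bijective. By $(*)$, condition (D) holds.

\paragraph{Assume $r\ge1$, $\rho>0$ and $M$ semisimple.} The map $H_b$ is semisimple on polynomials in $\eta$. So $a=\hat a+H_bG$ for a real polynomial $G(\eta)$, and
\[
\e^GP\e^{-G}=\hat P,\qquad\text{where }\hat P=\hat a+\ii B .
\]
We use this identity only on distributions with bounded support in $\eta$. Note that functions of $\hat a$ commute with $P$ and $\hat P$. Let $K$ be the ellipsoid $\{\eta:\hat a(\eta)=\rho\}$. If $z$ is resonant, Lemma \ref{lem:eig} gives a null solution $u\ne0$ of $\hat P-z$ supported in $\{\eta\in K\}$. Then $\e^{-G}u$ shows that $z\in\cE(P)$.

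Suppose that $z$ is not resonant. Then $\bn(\eta,\cdot)$ is onto $\R$ for no $\eta\in K$. So its quadratic part in $X'$ is semidefinite. Its derivative in a null direction of this form is an affine function of $\eta$ which vanishes on $K$, hence identically. Completing squares gives
\[
\bn=b_*(\eta)\pm\sum\tilde L_j^2,
\]
where the real affine functions $\tilde L_j$ are independent as functions of $X'$. Put $I=\pm[0,\infty)$, or $I=\{0\}$ if the sum is empty. Then $J(\rho)=b_*(K)+I$, and the spectrum of $\hat a+\ii\Bn$ lies in the closed set $\Gamma=(\hat a+\ii b_*)(\R^r)+\ii I$. Radial projection onto $K$ shows that, with $c>0$ depending on $\rho$,
\[
\dist(\rho+\ii s,\Gamma)\ge c\min\{1,\dist(s,J(\rho))\},\qquad s\in\R .
\]

If (D) holds, Lemma \ref{lem:res} now shows that $\hat P-z$ maps $\cS$ onto $\cS$. By Lemma \ref{lem:lap} we need only solve $(P-z)u=f$ when $f$ has bounded support in $\eta$. Solve $(\hat P-z)w=\e^Gf$ in $\cS$, and take $u=\e^{-G}\chi(\hat a)w$, where $\chi\in C_c^\infty$ and $\chi(\hat a)=1$ on the support of $f$.

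If (D) fails, then $J(\rho)$ is finite by Lemma \ref{lem:fin}. So $\bn=b_*(\eta)$, and $b_*$ is locally constant on $K$. Hence there is $\eta^0\in K$, at which all the angles $\varphi_j$ are defined, such that the positive numbers
\[
d_{\beta\gamma}=|\tau-b_*(\eta^0)-\nu_{\beta\gamma}|
\]
have no lower bound $(2+|\beta|+|\gamma|)^{-N}$. On $\ker(\Bs-\nu_{\beta\gamma})$, the operator $\hat P-z$ is multiplication by the nowhere vanishing function $g_{\beta\gamma}=\hat a+\ii b_*+\ii\nu_{\beta\gamma}-z$. So $\hat P-z$ is one-to-one on $\cS$. Using the cutoffs $\chi(\hat a)$, we see that the same holds for $P-z$.

Take $\chi_0\in C_c^\infty(\R^r)$ with $\chi_0(\eta^0)=1$, independent of the angles and supported where they are defined. Set
\[
f=\e^{-G}\chi_0\,\e^{\ii\beta\cdot\varphi}\otimes\psi_{(\gamma,0)},\qquad u=f/g_{\beta\gamma}.
\]
Then $u\in\cS$ and $(P-z)u=f$. Each norm $\|f\|_k$ grows polynomially in $(\beta,\gamma)$, while $\|u(\eta^0,\cdot)\|=\e^{-G(\eta^0)}/d_{\beta\gamma}$. By Proposition \ref{pro:fa} and Sobolev's inequality, $P-z$ is not globally regular.

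\paragraph{Assume $\rho>0$ and $M$ not semisimple.} We have $\hat a(0)=0$, and the quadratic part of $\hat a$ is non-negative and not zero. So $\hat a$ takes the value $\rho$ at some $\eta$ with $M_{\mathrm n}\eta\ne0$. Since $\bn$ contains the term $M_{\mathrm n}\eta\cdot y$, we get $J(\rho)=\R$. Thus (D) fails, and we must show that $z\in\cE(P)$.

There are complex linear forms $\ell_1\ne0$ and $\ell_2$ in $\eta$, and a real number $\kappa$, with $H_b\ell_1=\ii\kappa\ell_1$ and $H_b\ell_2=\ii\kappa\ell_2+\ell_1$. On $\{\ell_1\ne0\}$ put $\vartheta=\Re(\ell_2/\ell_1)$. The flow $\e^{tM}$ preserves $|\ell_1|$ and increases $\vartheta$ by $t$. Let $\Pi_t$ be multiplication by the characteristic function of $\{t+1\le\vartheta\le t+2\}$.

Fix a Schwartz function $v\ne0$ of $x$. Fix $0\le\phi\in C_c^\infty(\{\ell_1\ne0\})$, not identically zero and supported in $\{|\vartheta|<\delta_0\}$, where $\delta_0<\frac12$ will be chosen small. Let $U_\epsilon f=\epsilon^{-r/2}f(\eta/\epsilon,x)$, and set
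\[
f_\epsilon=U_\epsilon(\phi\otimes v),\qquad u_\epsilon=\int_0^\infty\e^{tz}\e^{-tP}f_\epsilon\,\mathrm dt .
\]
On the support of $f_\epsilon$, \eqref{eq:phi} gives $\Phi_t\ge c\epsilon^2t^3-C$. So by \eqref{eq:decay} we have $u_\epsilon\in\cS$ and $(P-z)u_\epsilon=f_\epsilon$. Moreover $\|f_\epsilon\|_k=\mathcal O(\epsilon^{-k})$.

The operator $U_\epsilon^{-1}BU_\epsilon$ has symbol $M\eta\cdot y+b_1(\epsilon\eta,X')$. As $\epsilon\to0$ these operators converge on the common core $\cS$, so their unitary groups converge strongly. Since $U_\epsilon$ commutes with $\Pi_0$, \eqref{eq:polar} gives
\[
U_\epsilon^{-1}\Pi_0u_\epsilon\longrightarrow\Pi_0\int_0^3\phi(\e^{-tM}\eta)\,\e^{tz}\e^{-\ii tB_1}v\,\mathrm dt\qquad\text{in }L^2.
\]
For given $\eta$, only the times with $|t-\vartheta(\eta)|<\delta_0$ contribute. Since $\phi\ge0$ and $\e^{tz}\e^{-\ii tB_1}v$ is continuous and non-zero, the limit is not zero if $\delta_0$ is small. Hence $\|\Pi_0u_\epsilon\|\ge c>0$ for small $\epsilon$.

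The difference $u_\epsilon-\e^{tz}\e^{-tP}u_\epsilon$ is supported in $\{\vartheta\le t+\delta_0\}$. So by \eqref{eq:polar},
\[
\|u_\epsilon\|\ge\|\Pi_tu_\epsilon\|=\e^{t\rho}\|\e^{-\Phi_t}\Pi_0u_\epsilon\| .
\]
On the support of $\Pi_0u_\epsilon$ we have $|\eta|\le C\epsilon$, so $|\e^{sM}\eta|\le C\epsilon(1+s)^{r-1}$. Hence $|\Phi_t|\le C$ there for $t=\epsilon^{-1/r}$. It follows that $\|u_\epsilon\|\ge c\exp(\rho\epsilon^{-1/r})$.

Thus $w_\epsilon=u_\epsilon/\|u_\epsilon\|$ satisfies $(P-z)w_\epsilon\to0$ in $\cS$. These unit vectors are supported in $\{|\ell_1|\le C\epsilon\}$, so they have no limit point in $L^2$ as $\epsilon\to0$. By compactness $\|w_\epsilon\|_1\to\infty$, and \eqref{eq:apriori} fails. This completes the proof of Proposition \ref{pro:model}, and with it that of Theorem \ref{thm:acc}. \qed

\end{document}
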